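\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sg}{\mathfrak S}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Oc}{\mathcal O}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\der}{\partial}
\newcommand{\Pht}{\widetilde\Phi}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[A recursion for Bethe subalgebras]
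{A recursion for Bethe subalgebras\\ of the group algebra of the symmetric group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mukhin, Tarasov, and Varchenko that
Bethe subalgebras of $\C[\Sg_n]$ are maximal commutative, have explicit cyclic
vectors, and are the algebras of functions on fibers of Wronski maps.
The proof rests on a linear recursion for the residues of the generating
functions. It applies to both the Gaudin and the {\sl XXX\/} families.
\end{abstract}

\maketitle

\section{Introduction}

The integrals of motion of the Gaudin and {\sl XXX\/} models on a tensor power
of the vector representation of $\mathfrak{gl}_N$ are linear combinations of
permutations. Mukhin, Tarasov, and Varchenko \cite{MTV1} organized them into two
families $\Bc_n(z)$ and $\Bc_{n,\hbar}(z)$ of commutative subalgebras of
$\C[\Sg_n]$, the Bethe subalgebras. Here $z\in\C^n$ and $\hbar\ne0$.

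Their main result, \cite[Theorem~4.3]{MTV1}, concerns distinct $z_1,\dots,z_n$.
It says that $\Bc_n(z)$ is maximal commutative, has a cyclic vector in the sum of
the irreducible $\Sg_n$-modules, has simple spectrum for real $z$, and is the
algebra of functions on scheme-theoretic fibers of Wronski maps. The counterpart
for $\Bc_{n,\hbar}(z)$ is \cite[Theorem~7.3]{MTV1}. In this paper we prove both
results directly, see Theorems~\ref{main} and~\ref{mainh}. One of the sufficient
conditions for simple spectrum in the second result is misprinted in
\cite{MTV1}. We prove it in corrected form and give a counterexample to the
printed form.

The algebra $\Bc_n(z)$ is generated by the coefficients of polynomials
$\Phi_0(u),\dots,\Phi_n(u)$. Let $r_k$ be the column of residues of
$\Phi_k/\Phi_0$ at $z_1,\dots,z_n$. Our starting point is the recursion
\[
r_{k+1}=Q\,r_k ,
\]
where $Q$ is the Calogero--Moser matrix with the negatives of the Gaudin elements
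on the diagonal. Its proof takes a few lines, see Proposition~\ref{rec}. The
recursion shows at once that $\Bc_n(z)$ is commutative. It also turns the
equation $\sum_k(-1)^k\Phi_k(u)f^{(n-k)}=0$ into the system $\xi'=-Q\xi$ with
constant coefficients, and shows that all its solutions $f$ are polynomials. The
coefficients of these polynomials give the map to the Bethe subalgebra from the
functions on a fiber of the Wronski map.

\begin{example}
Let $n=2$ and $\si=\si_{12}$. Then $\Phi_0=(u-z_1)(u-z_2)$, $\Phi_1=2u-z_1-z_2$,
$\Phi_2=1-\si$, and
\[
r_1=\begin{pmatrix}1\\1\end{pmatrix},\qquad
r_2=\frac{1-\si}{z_1-z_2}\begin{pmatrix}1\\-1\end{pmatrix},\qquad
Q=\frac1{z_1-z_2}\begin{pmatrix}-\si&1\\-1&\si\end{pmatrix}.
\]
We have $r_2=Qr_1$ and $Q^2=0$.
\end{example}

In \cite{MTV1} the two theorems are deduced by Schur--Weyl duality from results
on the current algebra \cite{MTV2} and the Yangian \cite{MTV3}, which rely on the
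Bethe ansatz. The closest earlier work is that of Purbhoo \cite{P}. In the Gaudin
case he obtained the correspondence between eigenspaces and spaces of polynomials
without the Bethe ansatz. He factored $\der_u^{2n}$ by enumerating factorizations
of permutations, and proved commutativity by a separate bijection. Karp and
Purbhoo \cite{KP} refined this correspondence using Pl\"ucker coordinates; for the
scheme-theoretic statement they refer to \cite{MTV1}. The {\sl XXX\/} result was
extended to $\mathfrak{gl}_{m|n}$ in \cite{CLV} by means of Baxter operators. For
the relation to Cherednik algebras, see \cite{B}.

Several ideas below come from earlier work. That the solutions are killed by
$\der_u^{2n}$ was discovered in \cite{P}. The matrix $Q$ appears in a determinant
formula of \cite{MTV4}, which is proved there by the Bethe ansatz and identified
with Wilson's formula \cite{W}; a difference analogue is in \cite{MTV1}. The
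recovery of polynomials from their differential operator and the comparison of
Hilbert series are taken from \cite{MTV2}, \cite{MTV3}. The fusion relation of
Lemma~\ref{fusion} is known, and is used in \cite{MN} to describe spectra.
Hermitian forms made of $R$-matrices are used in \cite{MTV5}, \cite{MTV6}. Our
contribution is the direct proof of the recursion and its use as the single
source of commutativity and of the polynomial solutions. We use no theorem from
the papers just listed, and quote only textbook facts.

The paper is arranged as follows. The recursion for $\Bc_n(z)$ is in
Section~\ref{s2}, and the main theorem is proved in Section~\ref{s3}. These two
sections are complete by themselves. Sections~\ref{s4} and~\ref{s5} carry the
argument over to $\Bc_{n,\hbar}(z)$.

\section{Bethe subalgebras $\Bc_n(z)$ of $\C[\Sg_n]$}
\label{s2}

Write $z_{ab}=z_a-z_b$ and $W(u)=\prod_{a=1}^n(u-z_a)$, and let $\si_{ab}$ be the
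transposition $(a\,b)$. For $S\subset\{1,\dots,n\}$, let $\alpha_S$ be the sum of
$\sign(\si)\,\si$ over all permutations $\si$ of $S$, with $\alpha_\varnothing=1$.
Set
\begin{equation}
\label{Phi}
\Phi_k(u)=\sum_{|S|=k}\alpha_S\prod_{a\notin S}(u-z_a)
=\sum_{j=0}^{n-k}\Phi_{k,j}\,u^{n-k-j},\qquad k=0,\dots,n .
\end{equation}
In particular, $\Phi_0=W$ and $\Phi_1=W'$. The elements $\Phi_{k,j}$ generate the
{\it Bethe subalgebra\/} $\Bc_n(z)\subset\C[\Sg_n]$ of Gaudin type.

For a partition $\la$ of $n$, let $M_\la$ be the irreducible $\Sg_n$-module, and
put $d_i=\la_i+n-i$ for $i=1,\dots,n$. Write $(t)_m=t(t-1)\cdots(t-m+1)$.

\begin{lem}
\label{center}
The elements $\Phi_{k,0}$ generate the center of $\C[\Sg_n]$, and on $M_\la$
\begin{equation}
\label{ind}
\sum_{k=0}^n(-1)^k\,\Phi_{k,0}\,(t)_{n-k}=\prod_{i=1}^n(t-d_i).
\end{equation}
\end{lem}

\begin{proof}
The element $\Phi_{k,0}=\sum_{|S|=k}\alpha_S$ is central. By the branching rule,
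the rank of the projector $\alpha_S/k!$ on $M_\la$ is the number of standard
tableaux of shape $\la/(1^k)$. Aitken's formula \cite[Corollary~7.16.3]{S} gives
the number of standard tableaux of shape $\la/\mu$ as
$|\la/\mu|!\,\det\bigl(1/(\la_i-\mu_j-i+j)!\bigr)_{i,j=1}^n$, the determinant
being zero if $\mu\not\subset\la$. So the trace of $\Phi_{k,0}$ on $M_\la$ is
$n!\,\delta_k/(d_1!\cdots d_n!)$, where $\delta_k$ is the minor of the matrix with
rows $\bigl((d_i)_n,\dots,(d_i)_0\bigr)$ that omits the column $(d_i)_{n-k}$.
Since $\Phi_{0,0}=1$, the element $\Phi_{k,0}$ acts as $\delta_k/\delta_0$.

Now $\sum_k(-1)^k\delta_k\,(t)_{n-k}$ is the determinant of the same matrix with
the row $\bigl((t)_n,\dots,(t)_0\bigr)$ put on top. It vanishes at
$t=d_1,\dots,d_n$, which gives \eqref{ind}. By \eqref{ind}, the elements
$\Phi_{k,0}$ separate the modules $M_\la$, and so they generate the center.
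\end{proof}

For the rest of the section, $z_1,\dots,z_n$ are distinct numbers or independent
variables. Define columns $r_k=(r_{k,1},\dots,r_{k,n})^t$ by
\begin{equation}
\label{res}
\frac{\Phi_k(u)}{W(u)}=\sum_{a=1}^n\frac{r_{k,a}}{u-z_a},\qquad k=1,\dots,n,
\end{equation}
and put $r_{n+1}=0$. Then $r_1$ is the column $e=(1,\dots,1)^t$. Let
$H_a=\sum_{b\ne a}\si_{ab}/z_{ab}$ be the Gaudin elements. Let
$Z=\diag(z_1,\dots,z_n)$, and let $Q$ be the matrix with entries $Q_{aa}=-H_a$
and $Q_{ab}=1/z_{ab}$ for $a\ne b$. Then
\begin{equation}
\label{CM}
ZQ-QZ=ee^t-1 .
\end{equation}

\begin{prop}
\label{rec}
We have $r_{k+1}=Q\,r_k$ for $k=1,\dots,n$.
\end{prop}

\begin{proof}
Fix $a$. Let $S$ run over the $k$-element subsets containing $a$, and $T$ over
those not containing $a$. For any subset $U$, write
$z_{a,U}=\prod_{b\in U\setminus a}z_{ab}$. We have
$\Phi_k/W=\sum_{|U|=k}\alpha_U\prod_{b\in U}(u-z_b)^{-1}$, so
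$r_{k,a}=\sum_S\alpha_S/z_{a,S}$. Compute the constant term of the Laurent series
of $\Phi_k/W$ at $u=z_a$ from this expression and from \eqref{res}. This gives
\[
\sum_{b\ne a}\frac{r_{k,b}}{z_{ab}}=\sum_T\frac{\alpha_T}{z_{a,T}}-C,
\qquad\text{where}\quad
C=\sum_S\frac{\alpha_S}{z_{a,S}}\sum_{b\in S\setminus a}\frac1{z_{ab}} .
\]
Next, $\si_{ab}\alpha_S=-\alpha_S$ for $b\in S\setminus a$, while
$\si_{ab}\alpha_S=\alpha_T\si_{ab}$ with $T=(S\setminus a)\cup b$ for $b\notin S$.
Hence
\[
H_a\,r_{k,a}=\sum_T\frac{\alpha_T}{z_{a,T}}\sum_{b\in T}\si_{ab}-C .
\]
Subtract the second equality from the first. Since
$\alpha_T\bigl(1-\sum_{b\in T}\si_{ab}\bigr)=\alpha_{T\cup a}$, the difference is
$r_{k+1,a}$.
\end{proof}

\begin{cor}
\label{comm}
The elements $H_a$ commute, and every $\Phi_{k,j}$ is a polynomial in them.
In particular, $\Bc_n(z)$ is commutative. Moreover, $e^tQ^n=0$.
\end{cor}

\begin{proof}
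The sum $\si_{ab}+\si_{ac}+\si_{bc}$ commutes with each of its terms. This gives
the classical identity
\[
[H_a,H_b]=\sum_{c\ne a,b}[\si_{ab},\si_{ac}]\;
\frac{z_{ab}+z_{bc}-z_{ac}}{z_{ab}\,z_{bc}\,z_{ac}}=0 .
\]
The second claim holds because $r_k=Q^{k-1}e$. Finally, $Q^ne=r_{n+1}=0$. The
automorphism $\si\mapsto\sign(\si)\,\si$ takes $Q$ to $-Q^t$, so $(Q^t)^ne=0$.
The entries of $Q$ commute, so we may transpose this equality.
\end{proof}

\section{Further properties of the Bethe subalgebras $\Bc_n(z)$}
\label{s3}

Let $\Bc_\la(z)$ be the image of $\Bc_n(z)$ in $\End(M_\la)$. By
Lemma~\ref{center}, $\Bc_n(z)=\bigoplus_\la\Bc_\la(z)$.

Let $\Oc_\la$ be the polynomial algebra in the coefficients $f_{ij}$ of
\begin{equation}
\label{fi}
f_i(u)=u^{d_i}+\sum_j f_{ij}\,u^{d_i-j},\qquad i=1,\dots,n,
\end{equation}
where $1\le j\le d_i$ and $d_i-j\notin\{d_1,\dots,d_n\}$. For given $i$, these
$j$ are the hook lengths in the $i$-th row of $\la$. So $\Oc_\la$ has $n$
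generators. With $\deg f_{ij}=j$, its Hilbert series is $\prod_h(1-q^h)^{-1}$,
where $h$ runs over the hook lengths of $\la$. Write $\der=d/du$ and
$\Wr[g_1,\dots,g_m]=\det(\der^{i-1}g_j)$, and define $F_k(u)\in\Oc_\la[u]$ by
\[
\Wr[f_1,\dots,f_n,g]=\prod_{i<j}(d_j-d_i)\,
\sum_{k=0}^n(-1)^kF_k(u)\,\der^{n-k}g .
\]
The polynomial $F_0$ is the Wronskian of $f_1,\dots,f_n$, normalized to be monic;
it has degree $n$. The quotient $\Oc_\la(z)$ of $\Oc_\la$ by the coefficients of
$F_0(u)-W(u)$ is the algebra of functions on the scheme-theoretic fiber of the
Wronski map over $W$.

Let $\Sg_n$ permute the variables $y=(y_1,\dots,y_n)$, and set
$\Mc_\la=(M_\la\otimes\C[y])^{\Sg_n}$. The graded trace on $\C[y]$ of a
permutation of cycle type $\mu$ is the power sum $p_\mu(1,q,q^2,\dots)$. By the
Frobenius character formula and \cite[Corollary~7.21.3]{S}, the Hilbert series of
$\Mc_\la$ is therefore
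\begin{equation}
\label{hilb}
s_\la(1,q,q^2,\dots)=q^{b(\la)}\prod_h(1-q^h)^{-1},\qquad
b(\la)=\sum_i(i-1)\la_i .
\end{equation}
Let $w_\la(y)\in\Mc_\la$ be a nonzero element of degree $b(\la)$. It is unique up
to a factor.

\begin{thm}[{\cite[Theorem~4.3]{MTV1}}]
\label{main}
Suppose that $z_a\ne z_b$ for all $a\ne b$.
\begin{enumerate}
\item[i)] $\Bc_n(z)$ is maximal among the commutative subalgebras of $\C[\Sg_n]$.
\item[ii)] Sending $X$ to $\bigoplus_\la Xw_\la(z)$ identifies the regular
$\Bc_n(z)$-module with $\bigoplus_\la M_\la$. Thus
$\dim\Bc_n(z)=\sum_\la\dim M_\la$.
\item[iii)] For real $z$, and also for generic complex $z$, the algebra
$\Bc_n(z)$ acts on $\bigoplus_\la M_\la$ diagonalizably and with simple spectrum.
\item[iv)] For each $\la$ there is an algebra isomorphism
$\Oc_\la(z)\to\Bc_\la(z)$ that takes $F_k(u)$ to $\Phi_k(u)$ for all $k$.
\end{enumerate}
\end{thm}

In the next three statements we fix $\la$, let $\C[\Sg_n]$ act on $M_\la$, and put
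$z=y$ in all formulae of Section~\ref{s2}. Let
$\Ac\subset\End(M_\la)\otimes\C[y]$ be the $\C$-algebra generated by all
$\Phi_{k,j}$. Let $\F=\C(y)$, and let $\Ac_\F\subset\End(M_\la)\otimes\F$ be the
$\F$-algebra generated by $H_1,\dots,H_n$. It is finite-dimensional. By
Corollary~\ref{comm}, it is commutative and contains $\Ac$. Set
\[
\Dc=\sum_{k=0}^n(-1)^k\,\Phi_k(u)\,\der^{n-k}.
\]

\begin{lem}
\label{poly}
If $f\in\Ac_\F[[u]]$ and $\Dc f=0$, then $f$ is a polynomial in $u$.
\end{lem}

\begin{proof}
Consider the columns
\[
g=\sum_{k=1}^n(-1)^{k-1}\,r_k\,\der^{n-k}f,\qquad \xi=(u-Z)^{-1}g .
\]
By \eqref{res}, the equation $\Dc f=0$ reads $\der^nf=e^t\xi$. By
Proposition~\ref{rec}, the sum $(\der+Q)g$ telescopes:
\[
(\der+Q)\,g=r_1\,\der^nf=ee^t\xi .
\]
On the other hand, \eqref{CM} gives the operator identity
\[
(\der+Q)(u-Z)=(u-Z)(\der+Q)+ee^t .
\]
Applying it to $\xi$, we get $\der\xi=-Q\xi$. Hence
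$\der^{2n}f=(-1)^ne^tQ^n\xi=0$.
\end{proof}

\begin{prop}
\label{hom}
There is a homomorphism $\rho:\Oc_\la\to\Ac$ such that $\rho(F_k)=\Phi_k$ for all
$k$, and $\rho(f_{ij})$ has degree at most $j$ in $y$.
\end{prop}

\begin{proof}
By \eqref{Phi} and \eqref{ind},
\begin{equation}
\label{Dud}
\Dc\,u^d=\sum_{j\ge0}J_j(d)\,u^{d-j},\qquad J_0(d)=\prod_{i=1}^n(d-d_i),
\end{equation}
where $J_j(d)\in\Ac$ has degree at most $j$ in $y$. So the degree in $u$ of a
nonzero polynomial solution of $\Dc f=0$ is one of $d_1,\dots,d_n$. By
Lemma~\ref{poly}, taking the coefficients of $u^{d_1},\dots,u^{d_n}$ is thus an
injective map from the space of power series solutions to $\Ac_\F^{\,n}$. This
space has dimension $n\dim\Ac_\F$ over $\F$, because $W(0)\ne0$. Hence the map is
bijective. The preimages of the unit vectors are solutions
$\varphi_i=\sum_j\varphi_{ij}u^{d_i-j}$ of the form \eqref{fi}. The equations
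\[
J_0(d_i-j)\,\varphi_{ij}=-\sum_{l<j}J_{j-l}(d_i-l)\,\varphi_{il}
\]
show by induction that $\varphi_{ij}$ lies in $\Ac$ and has degree at most $j$ in
$y$. Put $\rho(f_{ij})=\varphi_{ij}$.

The operator $\rho(F_0)\,\Dc-W\sum_k(-1)^k\rho(F_k)\,\der^{n-k}$ has order less
than $n$ and kills $\varphi_1,\dots,\varphi_n$. Their Wronskian is a nonzero
multiple of the monic polynomial $\rho(F_0)$, so it is not a zero divisor. By
Cramer's rule the operator vanishes, that is, $\rho(F_0)\,\Phi_k=W\rho(F_k)$.
Take $k=1$ and $u=y_a$. As $\Phi_1(y_a)$ is invertible, $\rho(F_0)$ vanishes at
$u=y_1,\dots,y_n$. Thus $\rho(F_0)=W$, and then $\rho(F_k)=\Phi_k$.
\end{proof}

The elements $\Phi_{k,j}$ are invariant under simultaneous conjugation in $\Sg_n$
and permutation of the variables. So $\Ac$ acts on $\Mc_\la$.

\begin{prop}
\label{free}
The map $\Oc_\la\to\Mc_\la$, $p\mapsto\rho(p)\,w_\la$, is bijective.
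\end{prop}

\begin{proof}
Its kernel is an ideal of the polynomial algebra $\Oc_\la$ in $n$ variables.
Suppose this ideal is nonzero. Then any $n$ elements are algebraically dependent
modulo it, in particular the $n$ non-leading coefficients of $F_0$. But $\rho$
takes these to the elementary symmetric polynomials in $y$, up to sign, and no
nonzero polynomial in $y$ kills $w_\la$. So the map is injective. It sends
elements of degree at most $d$ to elements of degree at most $d+b(\la)$, and by
\eqref{hilb} these two spaces have the same dimension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Now $z\in\C^n$ again. Let $I\subset\C[y]$ be the ideal generated by the
coefficients of $\prod_a(u-y_a)-\prod_a(u-z_a)$. The monomials
$y_1^{m_1}\cdots y_n^{m_n}$ with $0\le m_a\le n-a$ form a basis of $\C[y]$ over
the symmetric polynomials, so $\dim\C[y]/I=n!$. The orbit of $z$ has $n!$ points,
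so $\C[y]/I$ is the algebra of functions on this orbit. Therefore the evaluation
map
\begin{equation}
\label{ev}
(M_\la\otimes\C[y]/I)^{\Sg_n}\to M_\la,\qquad w\mapsto w(z),
\end{equation}
is bijective.

Averaging over $\Sg_n$ shows that the left side of \eqref{ev} is the quotient of
$\Mc_\la$ by its multiples by the generators of $I$. Propositions~\ref{hom}
and~\ref{free} identify this quotient with $\Oc_\la(z)$. Setting $y=z$ in $\rho$
gives a surjective homomorphism $\Oc_\la(z)\to\Bc_\la(z)$ with
$F_k\mapsto\Phi_k$. We have just shown that its composition with
$X\mapsto Xw_\la(z)$ is a bijection onto $M_\la$. So both maps are bijective,
which proves ii) and iv).

Let $w=\bigoplus_\la w_\la(z)$, and let $X\in\C[\Sg_n]$ commute with $\Bc_n(z)$.
By ii), $Xw=X'w$ for some $X'\in\Bc_n(z)$. Then $X-X'$ kills the faithful module
$\Bc_n(z)w=\bigoplus_\la M_\la$. So $X=X'$, which proves i).

For real $z$ the elements $\Phi_{k,j}$ are self-adjoint for an invariant scalar
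product, so they are simultaneously diagonalizable. The spectrum is simple because
there is a cyclic vector. Hence, at a real point, some linear combination of the
$\Phi_{k,j}$ has distinct eigenvalues. The discriminant of this combination is a
nonzero polynomial in $z$, which proves iii) for generic $z$.
\end{proof}

\section{Bethe subalgebras $\Bc_{n,\hbar}(z)$ of $\C[\Sg_n]$}
\label{s4}

Let $V=\C^n$, and identify $\C[\Sg_n]$ with its image in $\End(V^{\otimes n})$.
Add auxiliary factors $V$ labeled by $n+1,\dots,n+m$. Let $A_m$ be the projector
onto their exterior power $\Lambda^mV$, and let $\tr$ be the trace over all
auxiliary factors. Set
\[
P_a=\sum_{i=1}^m\si_{a,n+i},\qquad L_a(u)=u-z_a+\hbar P_a,\qquad
T_m(u)=\tr\bigl(A_m\,L_n(u)\cdots L_1(u)\bigr).
\]
A partial trace of a permutation is a multiple of a permutation, so
$T_m(u)\in\C[\Sg_n][u]$. We have $T_0=W$ and $T_{n+1}=0$. Also
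$T_n(u)=W(u+\hbar)$, since $A_nP_a=A_n$ for $m=n$. The coefficients of
$T_0,\dots,T_n$ generate the {\it Bethe subalgebra\/} $\Bc_{n,\hbar}(z)$ of
{\sl XXX\/} type. This is the definition of \cite{MTV1} with its parameter $p$,
which plays the role of $\dim V$, equal to $n$, as in \cite[Theorem~7.3]{MTV1}.

Rescaling $u$ and $z$, we assume in this section that $\hbar=1$.

\begin{lem}
\label{exp}
There are polynomials $\Pht_k(u)$ in $u,z$ over $\C[\Sg_n]$, of total degree at
most $n-k$ and with the part of degree $n-k$ equal to $\Phi_k(u)$, such that
\begin{equation}
\label{TPhi}
\sum_{m=0}^nx^m\,T_m(u)=\sum_{k=0}^nx^k(1+x)^{n-k}\,\Pht_k(u).
\end{equation}
In particular, $\Bc_{n,\hbar}(z)$ contains the center of $\C[\Sg_n]$.
\end{lem}

\begin{proof}
Take commuting variables $\eps_a$ with $\eps_a^2=0$. View
$g_a=1+\eps_a\si_{a,n+1}$ as a matrix acting in one auxiliary factor. The entries
of $g_1,\dots,g_n$ all commute, and $\Lambda^mg_a=1+\eps_aP_a$ on $\Lambda^mV$.
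Let $g=g_n\cdots g_1$. Then $T_m(u)$ is obtained from $\tr\Lambda^mg$ by the
linear substitution $\prod_{a\in S}\eps_a\mapsto\prod_{a\notin S}(u-z_a)$.
Let $\Pht_k(u)$ be obtained in the same way from $\tr\Lambda^k(g-1)$. Expanding
$\det(1+xg)=\det\bigl(1+x+x(g-1)\bigr)$ gives \eqref{TPhi}.

The terms of $\tr\Lambda^k(g-1)$ have degree at least $k$ in $\eps$. Those of
degree $k$ add up to $\tr\Lambda^k\bigl(\sum_a\eps_a\si_{a,n+1}\bigr)$. For
$S=\{a_1,\dots,a_k\}$, the coefficient of $\prod_{a\in S}\eps_a$ in this trace is
$k!\,\tr(A_k\si_{a_1,n+1}\cdots\si_{a_k,n+k})=\alpha_S$. This proves the claim
about degrees. By \eqref{TPhi}, the $\Pht_k$ are linear combinations of the $T_m$,
so the last claim follows from Lemma~\ref{center}.
\end{proof}

Set $R_{ab}=z_{ab}+\si_{ab}$ and $\check R_a=z_{a,a+1}\,\si_{a,a+1}+1$. Both kinds
of elements are invertible if the corresponding difference is not $\pm1$. The
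relation $[P_b,P_a]=(P_a-P_b)\,\si_{ab}$ holds term by term, and expanding with it
gives the Yang--Baxter relation
\begin{equation}
\label{RLL}
R_{ab}\,L_b(u)\,L_a(u)=L_a(u)\,L_b(u)\,R_{ab}.
\end{equation}
If $s_a$ exchanges $z_a$ and $z_{a+1}$, then \eqref{RLL} implies
\begin{equation}
\label{exch}
\check R_a\,T_m(u;z)=T_m(u;s_az)\,\check R_a .
\end{equation}
The factors $L_a$ can be rotated cyclically under the trace. They commute with
$A_m$, and for different $a$ their matrix entries commute. Set
\[
K_a=R_{a,a-1}\cdots R_{a,1}\,R_{a,n}\cdots R_{a,a+1}.
\]

\begin{lem}
\label{fusion}
Each $K_a$ commutes with each $T_m(u)$, and for $m=0,\dots,n$,
\[
W(z_a-1)\,T_{m+1}(z_a)=T_m(z_a-1)\,K_a .
\]
\end{lem}

\begin{proof}
By cyclic symmetry we may take $a=1$. Relation \eqref{RLL} gives
$K_1L_n\cdots L_2L_1=L_1L_n\cdots L_2K_1$. Multiplying by $A_m$ and taking the
trace proves the first claim.

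Add one more auxiliary factor, labeled $0$. Let
$A=A_m\bigl(1-\sum_i\si_{0,n+i}\bigr)/(m+1)$ be the antisymmetrizer of all $m+1$
auxiliary factors. Put $L^0_b=u-z_b+\si_{b0}$ and $L_b^+=L_b+\si_{b0}$. Since
$AP_b\si_{b0}=-AP_b$, we have
\[
A\,L_b(u-1)\,L_b^0(u)=(u-1-z_b)\,A\,L^+_b(u).
\]
Each $L_b^+$ commutes with $A$, and $L_b^0$ commutes with $L_c$ for $c\ne b$.
So we can multiply these identities for $b=n,\dots,2$. At $u=z_1$ we get
\[
A\,X\,L_n^0\cdots L_2^0=-W(z_1-1)\,A\,L_n^+\cdots L_2^+,
\]
where $X=L_n(z_1-1)\cdots L_2(z_1-1)$. The auxiliary factors enter symmetrically,
so at $u=z_1$
\[
T_{m+1}(z_1)=\tr\bigl(AL_n^+\cdots L_2^+(P_1+\si_{10})\bigr)
=(m+1)\tr\bigl(AL_n^+\cdots L_2^+\,\si_{10}\bigr).
\]
Moreover, $L_n^0\cdots L_2^0\,\si_{10}=\si_{10}K_1$ at $u=z_1$, and $X$ commutes
with $\si_{10}$. Therefore
\[
W(z_1-1)\,T_{m+1}(z_1)=-(m+1)\tr(A\,\si_{10}\,X)\,K_1 .
\]
The trace of $(m+1)A\si_{10}$ over the factor $0$ is
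$A_m(1-P_1)=-A_mL_1(z_1-1)$. So the right side equals $T_m(z_1-1)K_1$.
\end{proof}

Now put $z=y$. Redefine $r_k$ by \eqref{res} with $\Pht_k$ in place of $\Phi_k$,
and redefine $Q$ by
\[
Q_{ab}=\delta_{ab}+\frac{\kappa_a}{y_{ab}-1},\qquad
\kappa_a=\frac{K_a}{W'(y_a)} .
\]
With $\kappa=(\kappa_1,\dots,\kappa_n)^t$, the analogue of \eqref{CM} is
\begin{equation}
\label{RS}
(Z-1)\,Q-QZ=\kappa e^t-1 .
\end{equation}

\begin{prop}
\label{rech}
We have $r_1=\kappa$ and $r_{k+1}=Q\,r_k$ for $k=1,\dots,n$. The elements $K_a$
commute, and $e^tQ^n=0$. The algebra $\Bc_{n,\hbar}(z)$ is commutative for all
$z\in\C^n$.
\end{prop}

\begin{proof}
Multiply the identity of Lemma~\ref{fusion} by $x^{m+1}$, sum over $m$, and use
\eqref{TPhi} with $x=t/(1-t)$. The result is
\[
(1-t)\sum_{k\ge1}t^k\,r_{k,a}
=t\,\kappa_a\Bigl(1+\sum_{k\ge1}t^k\sum_{b=1}^n\frac{r_{k,b}}{y_{ab}-1}\Bigr),
\]
which is the recursion. The case $m=0$ of that lemma gives $K_a=T_1(y_a)$, so the
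$K_a$ commute. By the recursion, the coefficients of all $T_m$ are polynomials in
the $K_a$ over $\F$. So they commute, and they still do after setting $y=z$.

Finally, $Q^n\kappa=r_{n+1}=0$. The automorphism $\si\mapsto\sign(\si)\,\si$,
$y\mapsto-y$ fixes each $\kappa_a$. It takes $Q$ to $DQ^tD^{-1}$, where $D$ is the
invertible matrix $\diag(\kappa_1,\dots,\kappa_n)$. Hence $(Q^t)^ne=0$, and we
transpose.
\end{proof}

\section{Further properties of the Bethe subalgebras $\Bc_{n,\hbar}(z)$}
\label{s5}

Let $\Bc_{\la,\hbar}(z)$ be the image of $\Bc_{n,\hbar}(z)$ in $\End(M_\la)$.
Consider the matrix $\bigl(f_j(u-i\hbar)\bigr)$ with rows $i=0,\dots,n$ and
columns $j=1,\dots,n$. Let $F^\hbar_m(u)$ be its minor without the row $i=m$,
divided by $\hbar^{n(n-1)/2}\prod_{i<j}(d_i-d_j)$. Then
$F_0^\hbar(u)=F_n^\hbar(u-\hbar)$ is monic of degree $n$. Let $\Oc_{\la,\hbar}(z)$
be the quotient of $\Oc_\la$ by the relation $F_n^\hbar(u)=W(u+\hbar)$, or
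equivalently by $F_0^\hbar=W$.

Write $q^\si$ for the result of permuting the variables in $q\in\C[y]$. Following
\cite{MTV1}, we use the standard deformed action of $\Sg_n$ on $\C[y]$,
\begin{equation}
\label{act}
\si_{a,a+1}\cdot q=\frac{y_{a,a+1}+\hbar}{y_{a,a+1}}\;q^{\si_{a,a+1}}
-\frac{\hbar}{y_{a,a+1}}\;q .
\end{equation}
Let $\Mc_{\la,\hbar}\subset M_\la\otimes\C[y]$ be the space of invariants for this
action. The action commutes with multiplication by symmetric polynomials,
preserves the filtration by degree, and induces the usual action on the associated
graded space. So the filtered space $\Mc_{\la,\hbar}$ also has the Hilbert series
\eqref{hilb}. Let $w_{\la,\hbar}\in\Mc_{\la,\hbar}$ be a nonzero element of degree
$b(\la)$.

\begin{thm}[{\cite[Theorem~7.3]{MTV1}}]
\label{mainh}
Suppose that $z_b-z_a\ne\hbar$ whenever $a<b$.
\begin{enumerate}
\item[i)] $\Bc_{n,\hbar}(z)$ is maximal among the commutative subalgebras of
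$\C[\Sg_n]$.
\item[ii)] Sending $X$ to $\bigoplus_\la Xw_{\la,\hbar}(z)$ identifies the regular
$\Bc_{n,\hbar}(z)$-module with $\bigoplus_\la M_\la$.
\item[iii)] $\Bc_{n,\hbar}(z)$ acts on $\bigoplus_\la M_\la$ diagonalizably and
with simple spectrum in each of the following cases:
\begin{enumerate}
\item[a)] all $z_{ab}/\hbar$ are real, and $z_{a,a+1}/\hbar>1$ for every $a$ with
at most one exception;
\item[b)] for some $c\in\C$, the multiset of numbers $\zeta_a=(z_a-c)/\hbar$ is
stable under $\zeta\mapsto-\bar\zeta$ and lies in the strip
$|\operatorname{Re}\zeta|<1/2$;
\item[c)] $z$ is generic.
\end{enumerate}
\item[iv)] For each $\la$ there is an algebra isomorphism
$\Oc_{\la,\hbar}(z)\to\Bc_{\la,\hbar}(z)$ that takes $F^\hbar_m(u)$ to $T_m(u)$
for all $m$.
\item[v)] Each $\Bc_{\la,\hbar}(z)$ is Frobenius.
\end{enumerate}
\end{thm}

\begin{rem}
The arXiv text of \cite{MTV1} states condition b) with $\zeta\mapsto\bar\zeta$ and
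$|\operatorname{Im}\zeta|<1/2$. In that form the claim is false. For $n=3$ and
$\hbar=1$, the element $-T_1(0)$ differs by a scalar from
$X=z_1\si_{23}+z_2\si_{13}+z_3\si_{12}-\si_{12}\si_{23}$. On $M_{(2,1)}$ this
element is not scalar, and
\[
(X-1/2)^2=z_1^2+z_2^2+z_3^2-z_1z_2-z_1z_3-z_2z_3-3/4 .
\]
So $X$ is not diagonalizable at $z=(1/2,0,-1/2)$. The form given above is the one
applied in \cite[Theorem~7.5]{MTV1}. We have also fixed the normalization of the
minors, which is forced by their leading coefficients.
\end{rem}

Rescaling $u,y,z$ and the $f_{ij}$, we again assume that $\hbar=1$.

\begin{lem}
\label{homh}
Propositions~\ref{hom} and~\ref{free} hold with $T_m$, $F_m^\hbar$,
$\Mc_{\la,\hbar}$, $w_{\la,\hbar}$ in place of $\Phi_k$, $F_k$, $\Mc_\la$, $w_\la$.
\end{lem}

\begin{proof}
Put $z=y$. Now $\Ac$ is generated by the coefficients of the $T_m$, and $\Ac_\F$
by the $K_a$. Let $\tau f(u)=f(u-1)$ and $\Delta=\tau^{-1}-1$. By \eqref{TPhi},
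\[
\Dc:=\sum_{m=0}^n(-1)^m\,T_m(u)\,\tau^m
=\sum_{k=0}^n(-1)^k\,\Pht_k(u)\,\Delta^{n-k}\tau^n .
\]
We replace power series by functions $f:\Z\to\Ac_\F$. Since $T_0$ and $T_n$ are
invertible at integer points, the solutions of $\Dc f=0$ form a space of dimension
$n\dim\Ac_\F$.

For a solution $f$, define $g$ and $\xi$ as in Lemma~\ref{poly}, with $\Delta$ in
place of $\der$ and $\tau^nf$ in place of $f$. Then $\Delta^n\tau^nf=e^t\xi$, and
$(\Delta+Q)g=\kappa e^t\xi$ by Proposition~\ref{rech}. Relation \eqref{RS} gives
\[
(\Delta+Q)(u-Z)=(u+1-Z)(\Delta+Q)+\kappa e^t .
\]
So $\Delta\xi=-Q\xi$, whence $\Delta^{2n}\tau^nf=0$ and $f$ is a polynomial.

Formula \eqref{Dud}, with the same $J_0$ and the same degree bounds, holds by
Lemma~\ref{exp}. So $\varphi_i$ and $\rho$ are constructed as before. The operator
$\rho(F_0^\hbar)\,\Dc-W\sum_m(-1)^m\rho(F_m^\hbar)\,\tau^m$ involves only
$\tau,\dots,\tau^n$ and kills all $\varphi_j$. The determinant
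$\det(\tau^i\varphi_j)_{i,j=1}^n$ is a nonzero multiple of $\rho(F_0^\hbar)$.
Hence $\rho(F_0^\hbar)\,T_m=W\rho(F_m^\hbar)$. As $T_1(y_a)=K_a$ is invertible, we
get $\rho(F_0^\hbar)=W$ and $\rho(F_m^\hbar)=T_m$.

By \eqref{act}, $w\in\Mc_{\la,\hbar}$ if and only if
$(y_{a,a+1}+1)\,w(s_ay)=\check R_a\,w(y)$ for all $a$. So $\Ac$ preserves
$\Mc_{\la,\hbar}$ by \eqref{exch}, and the proof of Proposition~\ref{free} applies
unchanged.
\end{proof}

The next lemma is a known cyclicity criterion. In \cite{MTV3} it is deduced from
the theory of Yangian modules.

\begin{lem}
\label{evh}
If $z_b-z_a\ne1$ whenever $a<b$, then the map \eqref{ev} is bijective for the
action \eqref{act}.
\end{lem}

\begin{proof}
Let $q_1,\dots,q_{n!}$ be the monomial basis from the proof of Theorem~\ref{main}.
That proof shows that $\det(q_j^\si)_{\si,j}$ does not vanish at points with
distinct coordinates. This determinant is symmetric up to sign and has degree
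$n!\,n(n-1)/4$. So it is a nonzero multiple of $\prod_{a<b}y_{ab}^{\,n!/2}$.

Apply \eqref{act} along a reduced word for $\si$. This gives
$\si\cdot q=c_\si q^\si+\sum_\pi c_{\si,\pi}\,q^\pi$, where the permutations $\pi$
are shorter than $\si$ and the coefficients do not depend on $q$. Here $c_\si$ is
the product of $(y_{ab}+1)/y_{ab}$ over the pairs $a<b$ with
$\si^{-1}(a)>\si^{-1}(b)$. Each pair occurs for half of all $\si$. Therefore
$\det(\si\cdot q_j)$ is a nonzero multiple of $\prod_{a<b}(y_{ab}+1)^{n!/2}$, and
it does not vanish at $z$.

Thus sending $q$ to the function $\si\mapsto(\si\cdot q)(z)$ identifies $\C[y]/I$
with the module of functions on $\Sg_n$ under right translations. An invariant
$M_\la$-valued function on $\Sg_n$ is determined by its value at the identity, and
this value is arbitrary.
\end{proof}

\begin{lem}
\label{diag}
In cases {\rm a)} and {\rm b)} of Theorem~\ref{mainh}, the algebra
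$\Bc=\Bc_{n,\hbar}(z)$ is semisimple.
\end{lem}

\begin{proof}
Let $*$ be the adjoint for the standard scalar product on $V^{\otimes n}$, applied
to polynomials in $u$ coefficientwise. It suffices to find a positive definite $G$
with $\Bc^*=G\Bc G^{-1}$. Indeed, then $G^{1/2}\Bc G^{-1/2}$ is commutative and
stable under $*$, so it consists of normal operators. Translating $z$ does not
change $\Bc$. Note that $T_m(u)^*$ equals $\tr(A_mL_1\cdots L_n)$ with $z$
replaced by $\bar z$.

a) We may take $z$ real. Let $l$ be the exceptional index, or $l=n$ if there is
none. Define $G_{i,j}=G_{i+1,j}\,R_{i,j}\cdots R_{i,i+1}$ for $i<j$, and
$G_{i,j}=1$ for $i\ge j$. By \eqref{RLL},
\begin{equation}
\label{rev}
G_{i,j}\,L_j\cdots L_i=L_i\cdots L_j\,G_{i,j}.
\end{equation}
Put $G=G_{1,l}\,G_{l+1,n}$. By \eqref{rev} and cyclicity of the trace,
$GT_m(u)=T_m(u)^*G$.

Now use \eqref{rev} for $G_{i+1,j}$, with the $i$-th factor as the only auxiliary
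one and $u=z_i$. It gives $G_{i,j}=R_{i,i+1}\cdots R_{i,j}\,G_{i+1,j}$. By
induction, all $G_{i,j}$ are self-adjoint, and hence so is $G$. Replace $z$ by
$sz$ with $s\ge1$. Each factor $R_{ab}$ of $G$ has $z_{ab}>1$, so $G$ stays
self-adjoint and invertible. It is positive definite for large $s$, and therefore
also for $s=1$.

b) We may take $c=0$. The dual of $\Lambda^mV$ is
$\Lambda^{n-m}V\otimes\det^{-1}$. So transposition in the auxiliary space turns
$P_a$ on $\Lambda^mV$ into $1-P_a$ on $\Lambda^{n-m}V$. It also reverses the order
of the factors $L_a$. Hence
\[
T_m(u;z)^*=(-1)^n\,T_{n-m}(-u-1;-\bar z),\qquad
\Bc^*=\Bc_{n,\hbar}(-\bar z).
\]
No difference $z_{ab}$ equals $\pm1$, so by \eqref{exch} reordering $z$ replaces
$\Bc$ by a conjugate algebra. Choose the order so that $z_{2j}=-\bar z_{2j-1}$ for
$j\le l$ and the other $z_a$ are purely imaginary. The operator
\[
G=\prod_{j=1}^l\check R_{2j-1}
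=\prod_{j=1}^l\bigl(1+2\operatorname{Re}(z_{2j-1})\,\si_{2j-1,2j}\bigr)
\]
is positive definite, and $G\Bc G^{-1}=\Bc_{n,\hbar}(-\bar z)$ by \eqref{exch}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainh}]
By Lemma~\ref{exp} and Proposition~\ref{rech}, the algebra $\Bc_{n,\hbar}(z)$ is
commutative and equals $\bigoplus_\la\Bc_{\la,\hbar}(z)$. Items i), ii), and iv)
follow from Lemmas~\ref{homh} and~\ref{evh} exactly as in the proof of
Theorem~\ref{main}. Cases a) and b) of iii) follow from ii) and Lemma~\ref{diag}.
Case c) follows from a) by the discriminant argument.

Finally, the finite-dimensional algebra $\Oc_{\la,\hbar}(z)$ is given by $n$
generators and $n$ relations, so it is a complete intersection. Complete
intersections are Gorenstein \cite[Corollary~21.19]{E}, and a finite-dimensional
commutative Gorenstein algebra is Frobenius. This proves v).
\end{proof}

\begin{thebibliography}{MTV6}

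\bibitem[B]{B} G.~Bellamy, {\it Rational Cherednik algebras and Schubert cells},
arXiv:1210.3870.

\bibitem[CLV]{CLV} D.~Chernyak, S.~Leurent, D.~Volin, {\it Completeness of
Wronskian Bethe equations for rational $\mathfrak{gl}_{m|n}$ spin chains},
arXiv:2004.02865.

\bibitem[E]{E} D.~Eisenbud, {\it Commutative algebra with a view toward algebraic
geometry}, Springer, 1995.

\bibitem[KP]{KP} S.~N.~Karp, K.~Purbhoo, {\it Universal Pl\"ucker coordinates for
the Wronski map and positivity in real Schubert calculus}, arXiv:2309.04645.

\bibitem[MN]{MN} J.~M.~Maillet, G.~Niccoli, {\it Complete spectrum of quantum
integrable lattice models associated to $Y(gl(n))$ by separation of variables},
SciPost Phys. {\bf 6} (2019), 071.

\bibitem[MTV1]{MTV1} E.~Mukhin, V.~Tarasov, A.~Varchenko, {\it Bethe subalgebras
of the group algebra of the symmetric group}, Transform. Groups {\bf 18} (2013),
767--801; arXiv:1004.4248.

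\bibitem[MTV2]{MTV2} E.~Mukhin, V.~Tarasov, A.~Varchenko, {\it Schubert calculus
and representations of the general linear group}, J. Amer. Math. Soc. {\bf 22}
(2009), 909--940.

\bibitem[MTV3]{MTV3} E.~Mukhin, V.~Tarasov, A.~Varchenko, {\it Spaces of
quasi-exponentials and representations of the Yangian $Y(\mathfrak{gl}_N)$},
arXiv:1303.1578.

\bibitem[MTV4]{MTV4} E.~Mukhin, V.~Tarasov, A.~Varchenko, {\it Gaudin Hamiltonians
generate the Bethe algebra of a tensor power of the vector representation of
$\mathfrak{gl}_N$}, Algebra i Analiz {\bf 22} (2010), no.~3, 177--190.

\bibitem[MTV5]{MTV5} E.~Mukhin, V.~Tarasov, A.~Varchenko, {\it On reality property
of Wronski maps}, Confluentes Math. {\bf 1} (2009), 225--247.

\bibitem[MTV6]{MTV6} E.~Mukhin, V.~Tarasov, A.~Varchenko, {\it Reality property of
discrete Wronski map with imaginary step}, Lett. Math. Phys. {\bf 100} (2012),
151--160.

\bibitem[P]{P} K.~Purbhoo, {\it An identity in the Bethe subalgebra of
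$\C[\Sg_n]$}, arXiv:2207.05743.

\bibitem[S]{S} R.~P.~Stanley, {\it Enumerative combinatorics}, vol.~2, Cambridge
University Press, 1999.

\bibitem[W]{W} G.~Wilson, {\it Collisions of Calogero--Moser particles and an
adelic Grassmannian}, Invent. Math. {\bf 133} (1998), 1--41.

\end{thebibliography}

\end{document}
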